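\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{pro}{\sc Proposition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\wh}{\widehat}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{High order recurrence relations and the theorems of Szeg\H o and Killip--Simon for Nikishin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The staircase multiple orthogonal polynomials of a Nikishin system of $p$ measures satisfy a $p+2$ term recurrence relation whose coefficients, under mild assumptions, have periodic limits. We prove that the convergence is square summable if and only if each generating measure satisfies the three conditions of the Killip--Simon theorem. We find a necessary and sufficient condition on the coefficients for strong asymptotics. When the mass points obey the Blaschke condition, we show that strong asymptotics is equivalent to Szeg\H o's condition for all the generating measures. The number $p$ and the position of the bounded intervals are arbitrary, and nothing is assumed about the singular parts on them.
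\end{abstract}

{\it A.M.S. Subject Classification.} Primary: 42C05, 47B36; Secondary: 41A21.

\section{Introduction}

Fix $p\ge1$. We study monic polynomials generated by a recurrence with variable real coefficients
\begin{equation}\label{rec}
zQ_n=Q_{n+1}+a_{n,n}Q_n+\dots+a_{n,n-p}Q_{n-p},\qquad a_{n,n-p}\ne0,
\end{equation}
where $Q_0=1$ and $Q_{-1}=\dots=Q_{-p}=0$. Putting $a_{n,n+1}=1$, we get a banded Hessenberg matrix $A=(a_{n,m})_{n,m\ge0}$.

Such recurrences are produced by Nikishin systems \cite{Nik}. Let $I_1,\dots,I_p$ be compact real intervals with $I_k\cap I_{k+1}=\emptyset$. Let $\M(I)$ be the set of tuples $\sigma=(\sigma_1,\dots,\sigma_p)$ of finite measures of constant sign, where $\sigma_k$ has infinite support contained in $I_k$. Set
\[
\wh\mu(z)=\int\frac{d\mu(t)}{z-t},\qquad s_{k,k}=\sigma_k,\qquad ds_{k,l}=\wh s_{k+1,l}\,d\sigma_k\quad(k<l).
\]
To $n\in\Z$ we attach the staircase multi-index with components $n_k=\lfloor (n+p-k)/p\rfloor$. For $n\geq0$ there is a unique monic $Q_n$ of degree $n$ such that
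\begin{equation}\label{orto}
\int t^\nu Q_n\,ds_{1,k}=0,\qquad 0\le\nu<n_k,\quad k=1,\dots,p.
\end{equation}
These polynomials satisfy \eqref{rec}, and we call $A$ the \emph{matrix of $\sigma$}. It does not change if $\sigma$ is \emph{rescaled}, that is, if each $\sigma_k$ is multiplied by a nonzero real constant. The second type functions are
\[
\Psi_{n,0}=Q_n,\qquad \Psi_{n,k}(z)=\int\frac{\Psi_{n,k-1}(t)\,d\sigma_k(t)}{z-t},\quad k=1,\dots,p.
\]

A basic problem, raised for instance in \cite[\S4.2]{VAC}, is to translate between properties of $A$ and properties of the measures. For $p=1$ there are exact answers. Killip and Simon \cite{KS} described the measures of all $\ell^2$ perturbations of the Chebyshev recurrence, and strong asymptotics was settled in \cite{PY,SZ,DS}. The extensions in \cite{DKS,Yu} are again self-adjoint. For $p\ge2$, the analogues of the Chebyshev recurrence were shown to generate Nikishin systems by Delvaux, L\'opez and L\'opez Lagomasino \cite{DLL} (periodic coefficients, bounded intervals) and by Barrios Rolan\'{\i}a, Geronimo and L\'opez Lagomasino \cite{BGL} (constant coefficients, unbounded intervals). Summable perturbations of two-diagonal matrices were treated in \cite{AKS}, and a Favard theorem for matrices with a positive bidiagonal factorization is in \cite{BFM}. Starting from the measures, one has ratio asymptotics and convergence of the coefficients \cite{ALR,AKLR,LL}, Aptekarev's strong asymptotics for weights in the Szeg\H o class \cite{Apt}, and relative asymptotics for $p=2$ \cite{LL2}. These results give sufficient conditions. To our knowledge, none of the $\ell^2$ equivalences has been available for any $p\ge2$. We prove them for every $p$.

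We first describe the unperturbed matrix. Fix nondegenerate compact intervals $\Delta_1,\dots,\Delta_p$ with $\Delta_k\cap\Delta_{k+1}=\emptyset$, and let $R_k$ be the monic quadratic vanishing at the end points of $\Delta_k$. Take copies $0,\dots,p$ of $\overline\C$ and glue sheets $k-1$ and $k$ crosswise along $\Delta_k$. The surface has genus zero. Let $\zeta$ be its conformal map onto $\overline\C$, with branches $\zeta_0,\dots,\zeta_p$, normalized by $\zeta_0(z)=z+O(1/z)$. The numbers $b_k=\zeta_k(\infty)$, $k\geq 1$, are real and distinct, and $z=r(\zeta)$, where $r$ is a real rational function with simple poles at $\infty,b_1,\dots,b_p$. Put
\[
\vp_n(\zeta)=\prod_{k=1}^p(\zeta-b_k)^{n_k}\quad(n\in\Z),\qquad \Phi=\vp_p .
\]
Since $r\Phi$ is a monic polynomial of degree $p+1$ which does not vanish at any $b_k$,
\begin{equation}\label{model}
r\vp_n=\vp_{n+1}+a^*_{n,n}\vp_n+\dots+a^*_{n,n-p}\vp_{n-p},\qquad a^*_{n+p,m+p}=a^*_{n,m},\quad a^*_{n,n-p}\neq0.
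\end{equation}
The matrix $A^*=(a^*_{n,m})_{n,m\geq0}$ is the Chebyshev--Nikishin matrix of \cite{DLL}.

We say that $\sigma_k$ has \emph{essential support} $\Delta_k$ if its support consists of $\Delta_k$ and of mass points $t_{k,j}\notin\Delta_k$ which can accumulate only at the end points of $\Delta_k$. The density of its absolutely continuous part is denoted $\sigma_k'$.

\begin{teo}\label{T1}
Let $A$ be the matrix of $\sigma\in\M(I)$. Then
\begin{equation}\label{HS}
\sum_{n,m}(a_{n,m}-a^*_{n,m})^2<\infty
\end{equation}
if and only if, for each $k=1,\dots,p$,
\begin{itemize}
\item[i)] $\sigma_k$ has essential support $\Delta_k$;
\item[ii)] $\sum_j\dist(t_{k,j},\Delta_k)^{3/2}<\infty$;
\item[iii)] $\int_{\Delta_k}|R_k(t)|^{1/2}\log|\sigma_k'(t)|\,dt>-\infty$.
\end{itemize}
Moreover, the matrix of any real recurrence \eqref{rec} satisfying \eqref{HS} becomes the matrix of such a Nikishin system once its first $N$ rows and columns are deleted, for every large multiple $N$ of $p$.
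\end{teo}

By \cite{KS}, this says that $A-A^*$ is Hilbert--Schmidt exactly when the Jacobi matrix of each $\sigma_k$ is a Hilbert--Schmidt perturbation of the constant Jacobi matrix with spectrum $\Delta_k$.

In the next two results $\Delta_k\subset I_k$, and $\Omega_k=\C\setminus(I_k\cup I_{k+1})$ with $I_0=I_{p+1}=\emptyset$. We say that $\sigma$ has \emph{strong asymptotics} if, for each $k=0,\dots,p$, the sequence $\Psi_{n,k}/\vp_n(\zeta_k)$ converges locally uniformly in $\Omega_k$ to a function which is not identically zero. Define
\[
L_n=\sum_{i=p}^{n-1}\ \sum_{m=i-p}^{i}(a_{i,m}-a^*_{i,m})\frac{\vp_m}{\vp_{i+1}} .
\]
Each $\Phi^2L_n$ is a real polynomial of degree less than $2p$. Thus convergence of $(L_n)$ means convergence of $2p$ explicit numerical series.

\begin{teo}\label{T2}
Let $A$ be the matrix of $\sigma\in\M(I)$.
\begin{itemize}
\item[i)] If \eqref{HS} holds, then for each $k=0,\dots,p$ the functions
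$\exp\big(\zeta_k'L_n(\zeta_k)\big)\,\Psi_{n,k}/\vp_n(\zeta_k)$
converge locally uniformly in $\Omega_k$ to a function without zeros.
\item[ii)] $\sigma$ has strong asymptotics if and only if \eqref{HS} holds and $(L_n)$ converges.
\end{itemize}
\end{teo}

\begin{teo}\label{T3}
Let $\sigma\in\M(I)$. Assume that each $\sigma_k$ has essential support $\Delta_k$ and that $\sum_j\dist(t_{k,j},\Delta_k)^{1/2}<\infty$. Then $\sigma$ has strong asymptotics if and only if
\begin{equation}\label{Sz}
\int_{\Delta_k}|R_k(t)|^{-1/2}\log|\sigma_k'(t)|\,dt>-\infty,\qquad k=1,\dots,p.
\end{equation}
\end{teo}

For $p=1$, Theorem \ref{T2} ii) is due to Damanik and Simon \cite{DS}, and Theorem \ref{T3} follows from \cite{PY,KS,SZ}. For weights on the intervals $\Delta_k$, the sufficiency of \eqref{Sz} is essentially the theorem of \cite{Apt}. The constant recurrences of \cite{BGL} correspond to the confluent case $b_1=\dots=b_p$, which our theorems do not cover.

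The use of step by step sum rules together with semicontinuity comes from \cite{KS,SZ}. Two further ingredients are needed here. First, deleting $p$ rows and columns of $A$ always gives the matrix of another Nikishin system (Section 2), and near $A^*$ this can be reversed (Section 4). Second, the terms of the resulting sum rule have no evident sign. Positivity is replaced by a Bessel inequality for the linearized problem (Section 3).

\section{Second type functions and the deletion of rows}

Let $\sigma\in\M(I)$. We write $f\asymp z^j$ if $f(z)/z^j$ has a finite nonzero limit at $\infty$. We use two classical facts \cite{Nik,GRS}.
\begin{itemize}
\item[(F1)] For $n\geq0$ and $1\le k\le l\le p$, we have $\int t^\nu\Psi_{n,k-1}\,ds_{k,l}=0$ when $0\le\nu<n_l$, and $\Psi_{n,k}\asymp z^{-n_k-1}$.
\item[(F2)] Let $m_k\ge\dots\ge m_p\ge0$. If a real continuous $g$ satisfies $\int t^\nu g\,ds_{k,l}=0$ for $0\le\nu<m_l$ and $k\le l\le p$, then $g$ has at least $m_k+\dots+m_p$ distinct zeros in $I_k$.
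\end{itemize}

A \emph{chain} for $\sigma$ is a row $y=(y_0,\dots,y_p)$ of functions with $y_k(\bar z)=\overline{y_k(z)}$ such that $y_0$ is entire and, for $k\geq1$, $y_k$ is holomorphic in $\C\setminus I_k$ and $y_k-y_{k-1}\wh\sigma_k$ extends holomorphically across $I_k$. If $g$ is holomorphic near $I_k$, then $g\wh\sigma_k-\wh{g\sigma_k}$ extends across $I_k$. Hence $\Psi_n=(\Psi_{n,0},\dots,\Psi_{n,p})$ is a chain. Combinations of chains with real polynomial coefficients are chains. Multiplying the components by nonzero real constants gives chains for a rescaled system.

\begin{lemma}\label{uniq}
{\rm i)} A chain in which $y_0$ is a polynomial of degree $n$ and $y_k=O(z^{-n_k-1})$ for $k\geq1$ is a multiple of $\Psi_n$.

{\rm ii)} Let $\tilde\sigma_k$ be nonzero measures of constant sign, possibly with finite support, on compact intervals $J_k$ with $J_k\cap J_{k+1}=\emptyset$. If all the $Q_n$ satisfy \eqref{orto} for $\tilde\sigma$, then $\tilde\sigma$ is a rescaling of $\sigma$.
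\end{lemma}

{\bf Proof.} i) By Liouville's theorem $y_k=\wh{y_{k-1}\sigma_k}$, so $\int t^\nu y_{k-1}d\sigma_k=0$ for $\nu<n_k$. Fubini's theorem then gives $\int t^\nu y_{k-1}ds_{k,l}=-\int t^\nu y_k\,ds_{k+1,l}$ for $k<l$ and $\nu<n_l$. Hence $y_0$ satisfies \eqref{orto}.

ii) Both $s_{1,l}$ and $\tilde s_{1,l}$ annihilate $Q_n$ for $n\ge l$, and $\int Q_{l-1}ds_{1,l}\ne0$ by (F2). So $\tilde s_{1,l}$ is a combination of $s_{1,1},\dots,s_{1,l}$. In particular $\tilde\sigma_1$ is a multiple of $\sigma_1$. The Cauchy transform of $\tilde s_{2,l}$ is then a combination of $1,\wh s_{2,2},\dots,\wh s_{2,l}$ on the support of $\sigma_1$, hence identically. The constant vanishes by the behavior at $\infty$. Thus $\tilde s_{2,l}$ is a combination of $s_{2,2},\dots,s_{2,l}$, and we repeat the argument. \hfill$\Box$

\medskip
A \emph{frame} for $\sigma$ is an upper triangular matrix $U=(U_{j,k})_{j,k=0}^p$, with ones on the diagonal, whose rows are chains. In a frame, $U_{k-1,k}-\wh\sigma_k$ is entire. Call $f$ \emph{admissible on $I_k$} if it is holomorphic and zero free in $\C\setminus I_k$, real on $\R\setminus I_k$, not rational, and $\im f$ has constant sign in the upper half plane. Then $f=\alpha z+\beta+\wh\mu$, where $\mu=:\mu[f]$ has constant sign and infinite support in $I_k$. The function $1/f$ is admissible too. Taking reciprocals of Cauchy transforms to transform Nikishin systems is a familiar device, see \cite{FL}. We need it in the following form.

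\begin{lemma}\label{exch}
Let $U$ be a frame for $\sigma$ such that $f=U_{k-1,k}$ is admissible on $I_k$. After rows $k-1$ and $k$ are exchanged, $U$ factors as $U'B$, where $B$ is lower triangular and $U'$ is a frame for the system in $\M(I)$ obtained by the replacement
\[
(\sigma_{k-1},\sigma_k,\sigma_{k+1})\longmapsto(-f\sigma_{k-1},\ \mu[1/f],\ f\sigma_{k+1}).
\]
\end{lemma}

{\bf Proof.} Given a chain $y$, replace $y_{k-1}$ and $y_k$ by $\tilde y_{k-1}=y_k-fy_{k-1}$ and $\tilde y_k=y_k/f$. This is right multiplication by a lower triangular matrix. The function $\tilde y_{k-1}$ extends across $I_k$, and near $I_{k-1}$ it differs from $-fy_{k-2}\wh\sigma_{k-1}$ by a holomorphic function. Also $\tilde y_k=\tilde y_{k-1}/f+y_{k-1}$ and $y_k\wh\sigma_{k+1}=\tilde y_kf\wh\sigma_{k+1}$. So the new row is a chain for the new system. The pairs $(1,f)$ and $(0,1)$ in rows $k-1$ and $k$ become $(0,1)$ and $(1,1/f)$. \hfill$\Box$

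\medskip
Extend the coefficients $a_{n,m}$, $n-p\le m\le n$, to all $n\in\Z$ in any way, keeping them real and $a_{n,n-p}\ne0$. For $n\ge0$ the row $\rho_n=z\Psi_n-\sum_{m\ge0}a_{n,m}\Psi_m$ satisfies
\[
\rho_{n,0}=0,\qquad \rho_{n,k}=\wh{\rho_{n,k-1}\sigma_k}+\int\Psi_{n,k-1}\,d\sigma_k .
\]
By (F1) the integral vanishes for $k\le n$ and not for $k=n+1$. So the rows $\Psi_n$ satisfy \eqref{rec} for $n\ge p$. Define chains $\Psi_n$, $n<0$, by running \eqref{rec} backward, and let $Y_n$ be the matrix with rows $\Psi_{n-p-1},\dots,\Psi_{n-1}$. Rows and columns are numbered from $0$ to $p$. Using $\rho_n=\sum_{m<0}a_{n,m}\Psi_m$ for $n=p-1,\dots,0$, and then \eqref{rec} for $n=-1$, we see that $Y_0$ is upper triangular with nonzero constants on the diagonal. Backward induction from (F1) gives, for all $n\in\Z$ and $k\geq1$,
\begin{equation}\label{order}
\Psi_{n,k}=O(z^{-n_k-1}),\qquad\text{and}\qquad \Psi_{n,k}\asymp z^{-n_k-1}\ \text{ if }n\equiv k-1\pmod p .
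\end{equation}

Let $E_{n,k}$ be the minor of $Y_n$ in rows and columns $k,\dots,p$, with $E_{n,p+1}=1$. (Minors formed with the first columns were studied in \cite{DL}.) Put
\[
f_{n,k}=E_{n+1,k}/E_{n,k};\qquad\text{thus}\quad f_{n,0}=(-1)^{p+1}a_{n-1,n-1-p},\quad f_{n,p+1}=1.
\]
Every minor in columns $k,\dots,p$ is holomorphic in $\C\setminus I_k$. Indeed, near a point $t\notin I_k$, subtract $\wh\sigma_l$ times column $l-1$ from column $l$ for each $l>k$ with $t\in I_l$. For $k\geq1$, \eqref{order} gives
\[
E_{n,k}=O(z^{-e_{n,k}}),\qquad e_{n,k}=\sum_{l\ge k}\big((n-p-1+k)_l+1\big).
\]
Here $e_{0,k}=0$, and $\kappa_{n,k}=e_{n+1,k}-e_{n,k}$ equals $1$ if $n\bmod p\le p-k$ and $0$ otherwise.

\begin{pro}\label{strip}
Let $N\in p\Z$. Assume that $f_{n,k}$ is admissible on $I_k$ for $k=1,\dots,p$ and $\min(0,N)\le n<\max(0,N)$. Then for $n$ between $0$ and $N$ we have $Y_n=U_nB_n$, where $B_n$ is lower triangular and $U_n$ is a frame for some $\sigma^{(n)}\in\M(I)$. The system $\sigma^{(0)}$ is a rescaling of $\sigma$, and
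\begin{equation}\label{step}
\mu[f_{n,k}]=\pm f_{n,k-1}\,\sigma_k^{(n)},\qquad \sigma^{(n+1)}_k=\pm f_{n,k+1}\,\mu[1/f_{n,k}],
\end{equation}
with signs depending only on $p$ and $k$. The matrix of $\sigma^{(N)}$ is $(a_{N+n,N+m})_{n,m\ge0}$, and its quotients of minors are the $f_{N+n,k}$.
\end{pro}

{\bf Proof.} The case $n=0$ has been checked. We pass from $Y_n$ to $Y_{n+1}$ in $p+1$ moves. First replace the top row by $\Psi_n$. By \eqref{rec}, this preserves the form of the factorization and multiplies the first measure by $\pm f_{n,0}$. Then carry this row to the bottom by exchanging rows $k-1$ and $k$, for $k=1,\dots,p$.

In a factorization $UB$, the entry $U_{k-1,k}$ is the quotient of the two minors with columns $k,\dots,p$ and rows $k-1,k+1,\dots,p$ and $k,\dots,p$. So it equals $\pm f_{n,k}$ just before the $k$th exchange and $\pm1/f_{n,k}$ just after it. Lemma \ref{exch} therefore applies in either direction and yields \eqref{step}.

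The rows $y_n=\Psi_{N+n}B_N^{-1}$ are polynomial combinations of the rows of $U_N$, so they are chains for $\sigma^{(N)}$. They satisfy the shifted recurrence, $y_{n,0}=0$ for $-p\le n<0$, and $y_{0,0}$ is a nonzero constant. By \eqref{order}, the lower right $p\times p$ block of $z^{N/p}Y_N$ tends at $\infty$ to an invertible upper triangular matrix. Hence the same block of $z^{N/p}B_N$ tends to an invertible diagonal matrix. As $n_l\ge n_k-1$, we get $y_{n,k}=O(z^{-n_k-1})$, and Lemma \ref{uniq} i) identifies the matrix of $\sigma^{(N)}$. Finally, $B_N^{-1}$ multiplies $E_{n,k}$ by a factor independent of $n$. \hfill$\Box$

\medskip
The proof lets us verify admissibility one exchange at a time. When its turn comes, $f_{n,k}$ (going forward) or $1/f_{n,k}$ (going backward) is, up to sign, a superdiagonal entry of a frame. So it is an entire function plus $\wh\mu$, where $\mu$ has constant sign and infinite support in $I_k$.

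\begin{lemma}\label{forward}
For $n\ge0$ and $1\le k\le p$, $f_{n,k}$ is admissible on $I_k$ and $f_{n,k}\asymp z^{-\kappa_{n,k}}$. Thus Proposition \ref{strip} applies to every $N\in p\Z_+$.
\end{lemma}

{\bf Proof.} By induction $E_{n,k}\asymp z^{-e_{n,k}}$. Hence $f_{n,k}=O(z^{-\kappa_{n,k}})$, and $f_{n,k}=\beta+\wh\mu$ with $\beta\in\R$. If $\kappa_{n,k}=1$, then $\beta=0$ and we are done. Otherwise $m:=n-p+k>0$, and it is enough to show that $z^{e_{n+1,k}}E_{n+1,k}$ does not vanish at $\infty$ and that $E_{n+1,k}$ has no zero in $\R\setminus I_k$.

Put $\phi_{j,l}=\wh{\Psi_{j,k-1}s_{k,l}}$. In the iterated integral for $\Psi_{j,l}$ over $t_k,\dots,t_l$, insert the identity
\[
1=\frac{(z-t_l)+(t_l-t_{l-1})+\dots+(t_{k+1}-t_k)}{z-t_k}.
\]
This shows that $\Psi_{j,l}$ equals $\pm\phi_{j,l}$ plus a combination of $\phi_{j,k},\dots,\phi_{j,l-1}$ with coefficients independent of $j$. So $E_{n+1,k}=\pm\det(\phi_{j,l})$, where $m\le j\le n$ and $k\le l\le p$.

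Suppose that the determinant vanishes at $t_0\in\R\setminus I_k$. Then some nontrivial real combination $y$ of $\Psi_m,\dots,\Psi_n$ satisfies $\int g\,ds_{k,l}=0$ for all $l\geq k$, where $g=y_{k-1}/(t_0-t)$. With (F1) this gives $\int t^\nu g\,ds_{k,l}=0$ for $\nu\le m_l$. If the leading coefficient at $\infty$ vanishes, we get the same relations with $g=y_{k-1}$. By (F2), $y_{k-1}$ has at least $\sum_{l\ge k}(m_l+1)$ zeros in $I_k$.

Now let $j\geq1$ and suppose that $y_j$ has $M$ real zeros off $I_j$, which are the roots of a polynomial $w$. Then $y_j/w=O(z^{-M-m_j-1})$, so $\int t^\nu y_{j-1}d\sigma_j/w=0$ for $\nu<M+m_j$. Hence $y_{j-1}$ has at least $M+m_j$ zeros in $I_j$. Descending, $y_0$ has at least $m+p+1-k=n+1$ zeros. This is impossible for a nonzero polynomial of degree at most $n$. \hfill$\Box$

\section{The periodic recurrence and its linearization}

Symmetric functions of $\zeta_0,\dots,\zeta_{k-1}$, or of $\zeta_k,\dots,\zeta_p$, have no cut other than $\Delta_k$. Near $\Delta_k$, the branches $\zeta_{k-1}$ and $\zeta_k$ equal $\alpha\pm\beta\sqrt{R_k}$ with $\alpha,\beta$ real analytic and $\beta\ne0$. The first assertion of the next lemma is known \cite{Apt,DLL}.

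\begin{lemma}\label{dom}
We have $|\Phi(\zeta_{k-1})|>|\Phi(\zeta_k)|$ in $\C\setminus\Delta_k$. On $\Delta_k$, the upper boundary value of $\Phi(\zeta_{k-1})/\Phi(\zeta_k)$ is $e^{i\vartheta_k}$, where $\vartheta_k$ is real and $|\vartheta_k'|\ge c|R_k|^{-1/2}$ with $c>0$.
\end{lemma}

{\bf Proof.} Let $V_k=\sum_{l<k}\log|\Phi(\zeta_l)|$. For $1\le k\le p$ this function is continuous, harmonic off $\Delta_k$, and equal to $(p+1-k)\log|z|+O(1)$ at $\infty$. Its Riesz measure is $d\nu_k=-\vartheta_k'\,dt/2\pi$. The functions $V_0$ and $V_{p+1}$ are constant. Put $\nu_0=(p+1)\delta_\infty$ and $\nu_{p+1}=0$.

The function $\log|\Phi(\zeta_{k-1})/\Phi(\zeta_k)|=2V_k-V_{k-1}-V_{k+1}$ vanishes on $\Delta_k$. So it is the Green potential of $\nu_{k-1}+\nu_{k+1}$ in $\overline\C\setminus\Delta_k$, and $2\nu_k$ is the balayage of that measure onto $\Delta_k$. The masses $m_k$ of the negative parts satisfy $2m_k\le m_{k-1}+m_{k+1}$ and $m_0=m_{p+1}=0$, hence they vanish. The Green potential is therefore positive. The balayage of a nonzero positive measure supported away from $\Delta_k$ has density at least $c|R_k|^{-1/2}$. \hfill$\Box$

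\medskip
We need a Widom type formula, like those of \cite{DLL,BGL}. Let $[\zeta_j,\dots,\zeta_k]$ denote the divided difference at these nodes, and put $d_k=\prod_{i<k}(\zeta_i-b_k)$, $d_0=1$. Since $\zeta_l'=\Phi(\zeta_l)/\prod_{i\ne l}(\zeta_l-\zeta_i)$, we may define
\begin{equation}\label{widom}
\Psi^*_{n,k}=\frac1{d_k}[\zeta_k,\dots,\zeta_p]\frac{\vp_{n+p}}{\vp_k}=\sum_{l=k}^p\vp_n(\zeta_l)W_{l,k},\qquad
W_{l,k}=\frac{\zeta_l'\prod_{i<k}(\zeta_l-\zeta_i)}{d_k\,\vp_k(\zeta_l)} .
\end{equation}
The matrix $W$ is lower triangular, and
\begin{equation}\label{Winf}
W_{k,k}\asymp z^{-1},\qquad W_{l,k}=O(z^{-2}),\qquad l>k\ge1 .
\end{equation}

\begin{lemma}\label{star}
$A^*$ is the matrix of a system $\sigma^*\in\M(\Delta)$ whose second type functions are \eqref{widom}. The measure $\sigma^*_k$ equals $|R_k|^{1/2}dt$ times a function which is analytic and zero free near $\Delta_k$.
\end{lemma}

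{\bf Proof.} Let $q_k=\prod_{i\le k-2}(\zeta_i-b_{k-1})/(\zeta_i-b_k)$. Then
\[
W_{l,k}=q_kW_{l,k-1}\Big(\frac1{\zeta_{k-1}-b_k}-\frac1{\zeta_l-b_k}\Big),\qquad
\Psi^*_{n,k}=\frac{q_k\Psi^*_{n,k-1}}{\zeta_{k-1}-b_k}-\frac{q_k}{d_{k-1}}[\zeta_{k-1},\dots,\zeta_p]\frac{\vp_{n+p}}{\vp_k}.
\]
The last term and $q_k$ are holomorphic near $\Delta_k$. So $\Psi_n^*$ is a chain for
\[
d\sigma_k^*=\frac{q_k\,\im\zeta_{k-1,+}}{\pi(\zeta_{k-1}-b_k)(\zeta_k-b_k)}\,dt,
\]
which has the stated form. By \eqref{model} the rows $\Psi_n^*$ satisfy the periodic recurrence. Also $\Psi^*_{n,0}=0$ for $-p\le n<0$, $\Psi^*_{0,0}=1$, and $\Psi^*_{n,k}=O(z^{-n_k-1})$ by \eqref{Winf}. Apply Lemma \ref{uniq} i). \hfill$\Box$

\medskip
Objects attached to $\sigma^*$ and the coefficients \eqref{model} carry a star. Vandermonde's formula gives
\begin{equation}\label{fstar}
f^*_{n,k}=\prod_{l\ge k}(\zeta_l-b_j),\quad j\equiv n+k \pmod p;\qquad \prod_{n=0}^{p-1}f^*_{n,k}=\prod_{l\ge k}\Phi(\zeta_l).
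\end{equation}

\begin{pro}\label{bessel}
Let $\sigma_k(\tau)=(1+\tau u_k+O(\tau^2))\sigma_k^*$ uniformly on $\Delta_k$, with $u_k$ real analytic. Let a dot denote the derivative at $\tau=0$. Then
\[
\sum_{n\ge p}\sum_m\dot a_{n,m}^2\le C\sum_{k=1}^p\int_{\Delta_k}u_k^2\,|R_k|^{1/2}dt,
\]
where $C$ depends only on the intervals.
\end{pro}

{\bf Proof.} The polynomial $\dot Q_n$ has degree less than $n$. For $k\geq1$, $\dot\Psi_{n,k}$ is the Cauchy transform of $(\dot\Psi_{n,k-1}+u_k\Psi^*_{n,k-1})\sigma_k^*$, and it is $O(z^{-n_k-1})$. The matrix $Y=Y^*_{p+1}=(\vp_i(\zeta_l))_{i,l=0}^p\,W$ has constant nonzero determinant. Put
\[
P_n=\dot\Psi_nY^{-1},\qquad H_n(\xi)=\frac{P_n(r(\xi))\,(\vp_0(\xi),\dots,\vp_p(\xi))^t}{\vp_n(\xi)},
\]
so that $\dot\Psi_{n,k}=\sum_lH_n(\zeta_l)\vp_n(\zeta_l)W_{l,k}$. By \eqref{Winf}, $H_n(\zeta_l)=O(1)$ at $\infty$ for $l\ge1$. The case $k=0$ then gives $H_n(\zeta_0)=O(1/z)$. Differentiating the recurrence and using \eqref{model}, we obtain
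\[
\sum_m\dot a_{n,m}\vp_m=\sum_{m=n-p}^{n+1}a^*_{n,m}\vp_m\,(H_n-H_m),\qquad n\ge p.
\]
Divide by $\vp_{n-p}$. The left side becomes a polynomial of degree at most $p$, which is determined by its values at $p+1$ points. So it suffices to bound $\sum_n|H_{n+1}(w)-H_n(w)|^2$ for each fixed large $w$.

Consider
\[
\Xi(z)=\sum_{l=0}^p\frac{H_n(\zeta_l)\zeta_l'}{w-\zeta_l}.
\]
It is the product of $P_n(z)$ and a column of rational functions whose only finite pole is $r(w)$. Its residue there is $-H_n(w)$, and it is $O(z^{-2})$ at $\infty$. The row $P_n$ has continuous boundary values. Comparing the jumps of $\dot\Psi_n$ and $Y$, we see that the jump of $P_n$ is $-2\pi i\sum_ku_k\sigma_k^{*\prime}\Psi^*_{n,k-1}$ times row $k$ of $Y_+^{-1}$. For $k\geq1$,
\[
(W^{-1})_{k,l}=c_k\frac{\vp_{k-1}(\zeta_l)}{\Phi(\zeta_l)}\prod_{i>k}(\zeta_l-\zeta_i),\qquad c_k=d_k(\zeta_k-b_k).
\]
Indeed, the product of this row and column $j\le k$ of $W$ is $(c_k/d_j)[\zeta_j,\dots,\zeta_k](\vp_{k-1}/\vp_j)=\delta_{j,k}$, and it is zero for $j>k$. Cauchy's theorem for $\Xi$ now gives
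\[
H_n(w)=\sum_k\int u_k\,\Psi^*_{n,k-1}\,c_k\,[\zeta_0,\dots,\zeta_k]_\eta\frac{\vp_{k-1}(\eta)}{\vp_n(\eta)(w-\eta)}\,d\sigma_k^* .
\]
Insert \eqref{widom} and use the identity
\[
\frac{\vp_{n+p+1}(\xi)}{\vp_{n+1}(\eta)}-\frac{\vp_{n+p}(\xi)}{\vp_n(\eta)}=(\xi-\eta)\frac{\vp_{n+p}(\xi)}{\vp_{n+1}(\eta)} .
\]
For $n=pm+j$, $0\le j<p$, we get
\[
H_{n+1}(w)-H_n(w)=\sum_k\int\frac{u_kc_k}{d_{k-1}}\,[\zeta_{k-1},\dots,\zeta_p]_\xi\,[\zeta_0,\dots,\zeta_k]_\eta
\Big\{(\xi-\eta)\frac{\Phi(\xi)^m}{\Phi(\eta)^m}g_{j,k}(\xi,\eta)\Big\}d\sigma_k^*,
\]
where $g_{j,k}$ is independent of $m$ and holomorphic near the nodes.

For $t\in\Delta_k$, divide the nodes into three groups: $l\le k-2$, $l\in\{k-1,k\}$, and $l\ge k+1$. By Lemma \ref{dom}, $|\Phi|$ decreases strictly from each group to the next, uniformly in $t$. Write the divided differences as contour integrals around the groups. All contributions are uniformly $O(\theta^m)$ for some $\theta<1$, except the one in which $\xi$ and $\eta$ both surround the middle group. There the factor $\xi-\eta$ removes the two terms with $\xi=\eta$. What remains is
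\[
\frac{\alpha_+e^{im\vartheta_k}+\alpha_-e^{-im\vartheta_k}}{\zeta_k-\zeta_{k-1}},
\]
with $\alpha_\pm$ bounded and independent of $m$. The quotient $\sigma_k^{*\prime}/(\zeta_k-\zeta_{k-1})$ is bounded. The function $\vartheta_k$ is monotone and bounded, so Bessel's inequality and Lemma \ref{dom} give, for bounded $\alpha$,
\[
\sum_m\Big|\int u_k\alpha\,e^{\pm im\vartheta_k}dt\Big|^2\le C\int\frac{u_k^2}{|\vartheta_k'|}\,dt\le C'\int u_k^2|R_k|^{1/2}dt .
\]
This completes the proof. \hfill$\Box$

\section{Small perturbations of the periodic recurrence}

Fix a small $\delta>0$. Put $D_k=\{z:\dist(z,\Delta_k)\le\delta\}$, $\gamma_k=\partial D_k$, $J_k=D_k\cap\R$, and $X_k=\{z:\delta\le\dist(z,\Delta_k)\le1/\delta\}$. We take $\delta$ so small that $D_{k\pm1}$ lie in the interior of $X_k$.

A perturbation is coded by a sequence $x=(x_m)_{m\ge0}$. Its term $x_m\in\C^{p(p+1)}$ lists the differences $a_{n,i}-a^*_{n,i}$ in the rows $pm-1\le n<pm+p-1$. The rows $n<-1$ are not perturbed. Let $A(x)$ be the part with $n,i\ge0$. Let $S$ be the shift $(Sx)_m=x_{m+1}$, and let $x^{[m]}=(x_0,\dots,x_{m-1},0,\dots)$. We work in a ball $\|x\|_\infty<\varepsilon$. The radius depends on $\delta$ and will be decreased finitely many times.

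A Banach space valued function $h$ on the ball is \emph{tame} if it is bounded and holomorphic and, for some $\theta<1$, $\|h(x)-h(\tilde x)\|\le C\theta^m$ whenever $x^{[m]}=\tilde x^{[m]}$. A holomorphic function of tame functions is tame on a smaller ball. By Cauchy's estimates, the partial derivatives of order at most three which involve $x_m$ are $O(\theta^m)$. Let $h_i$ be the homogeneous terms of the Taylor series of $h$. Taylor's formula and H\"older's inequality give, on a smaller ball,
\begin{equation}\label{taylor}
\Big\|h(x)-\sum_{i<j}h_i(x)\Big\|\le C\sum_m\theta^{m/3}|x_m|^j,\qquad j=1,2,3 .
\end{equation}

The recurrence gives $Y_{pm}=M(x_m,z)Y_{pm+p}$, where $M$ is polynomial in $z$ and holomorphic in $x_m$. Let $\omega_{m,k}$ be the exterior product of columns $k,\dots,p$ of $Y_{pm}$. Then $\omega_{m,k}=M_k(x_m,z)\omega_{m+1,k}$, where $M_k$ is an exterior power of $M$. The eigenvalues of $M(0,z)$ are the $1/\Phi(\zeta_l)$. By Lemma \ref{dom}, for $z\in X_k$ the vector $\omega^*_{0,k}$ belongs to a simple, strictly dominant eigenvalue of $M_k(0,z)$.

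Hence, in a suitable norm, the projective maps $M_k(x_m,z)$ send a small ball around the line of $\omega^*_{0,k}$ into itself and contract it. By compactness this is uniform in $z\in X_k$. So the lines of $M_k(x_0)\cdots M_k(x_m)\omega^*_{0,k}$ converge as $m\to\infty$. Denote the limit by $\omega_k(x)$, normalized so that its coordinate in rows $k,\dots,p$ equals $1$. It is a tame function with values in the continuous functions on $X_k$.

The minors $E_{0,k},\dots,E_{p,k}$ are linear forms in $\omega_{1,k}$ with coefficients holomorphic in $x_0$. Substituting $\omega_k(Sx)$ for $\omega_{1,k}$ defines tame functions $f_{n,k}(x)$, $0\le n<p$. Put $f_{pm+n,k}(x)=f_{n,k}(S^mx)$.

\begin{pro}\label{local}
If $\varepsilon$ is small and $x$ is real, the following hold.
\begin{itemize}
\item[i)] If $x$ has finite support, $A(x)$ is the matrix of a system $\sigma(x)\in\M(J)$. We scale it so that $\sigma_k(x)=|\mu[f_{0,k}]/f_{0,k-1}|$.
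\item[ii)] In general $\sigma(x^{[m]})$ converges weakly to a tuple $\sigma(x)$ of nonzero measures, for which the polynomials of $A(x)$ satisfy \eqref{orto}.
\item[iii)] If $A(x)$ is the matrix of some $\sigma\in\M(I)$, then $\sigma$ is a rescaling of $\sigma(x)$. On $X_k$ we have $f_{n,k}=f_{n,k}(x)$ and $\omega_{m,k}=E_{pm,k}\,\omega_k(S^mx)$.
\end{itemize}
\end{pro}

{\bf Proof.} i) Shift the indices by a multiple $N$ of $p$, so that only rows $n<-1$ are perturbed. The coefficients then extend the matrix of $\sigma^*\in\M(J)$, and we apply Proposition \ref{strip} backward from $0$ to $-N$. On $X_k$, the quotients $f_{n,k}$ which occur are the tame functions just defined. So $|f^*_{n,k}/f_{n,k}-1|\le C\varepsilon$ on $\gamma_k$.

Each $E_{n,k}/E^*_{n,k}$ is holomorphic in $\overline\C\setminus\Delta_k$. Assume inductively that $E_{n+1,k}/E^*_{n+1,k}$ has no zeros on or outside $\gamma_k$, including $\infty$. Then $f^*_{n,k}/f_{n,k}$ is holomorphic there, and by the maximum principle it stays within $C\varepsilon$ of $1$. This continues the induction and shows that $1/f_{n,k}$ has no zeros there.

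By the remark after Proposition \ref{strip}, $1/f_{n,k}=\alpha z+\beta+\wh\mu$ with $\mu$ of constant sign. The Laurent coefficients $\alpha$ and $\mu(\R)$ have the same signs as those of $1/f^*_{n,k}$, which is admissible by Lemma \ref{forward} and periodicity. Hence $\alpha\mu(\R)\le0$, and $\im(1/f_{n,k})$ does not vanish in the upper half plane. So $f_{n,k}$ is admissible on $J_k$, as required.

ii) The functions $f_{0,k}(x^{[m]})$ are close to $f^*_{0,k}$ and converge uniformly on and outside $\gamma_k$. So the measures converge to nonzero limits, and \eqref{orto} passes to the limit.

iii) The first claim is Lemma \ref{uniq} ii). The formulas hold for $x^{[m]}$ by construction. They pass to the limit, because the second type functions converge off the real line. \hfill$\Box$

\medskip
Suppose that $A$ is the matrix of $\sigma\in\M(I)$ and $a_{n,m}-a^*_{n,m}\to0$. By Lemma \ref{forward} and Propositions \ref{strip} and \ref{local}, for any small $\delta$ and all large $N\in p\Z$,
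\begin{equation}\label{tail}
|\sigma_k^{(N)}|=\sigma_k(x),\qquad f_{N+n,k}=f_{n,k}(x),\qquad \|x\|_\infty<\varepsilon,
\end{equation}
where $x$ codes the rows $n\ge N-1$.

\section{Proof of Theorem \ref{T1}}

{\bf The sum rule.} Let $w=w_k(z)$ be the increasing affine map of $\Delta_k$ onto $[-2,2]$, and let $\lambda_k$ be the probability measure $\sqrt{4-w^2}\,dw/2\pi$ on $\Delta_k$. For a compactly supported measure $\mu$ of constant sign with essential support $\Delta_k$ and outer mass points $t_j$, put
\[
K_k(\mu)=\int\log\frac{\lambda_k'}{|\mu'|}\,d\lambda_k+\sum_j\int_2^{|w_k(t_j)|}\sqrt{u^2-4}\,du .
\]
For other $\mu$, put $K_k(\mu)=+\infty$. Conditions i)--iii) say that $K_k(\sigma_k)<\infty$. The sum rule of Killip and Simon \cite{KS} states that, for $\mu$ with infinite support,
\begin{equation}\label{KS}
K_k(\mu)+\log\|\mu\|=\sum_{n\ge1}\big(\tfrac12\beta_n^2+\alpha_n^2-1-\log\alpha_n^2\big)\in[0,\infty].
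\end{equation}
Here $\|\mu\|$ is the total mass, and $\beta_n,\alpha_n$ are the diagonal and off-diagonal Jacobi parameters of $\mu$ in the variable $w$. By Fatou's lemma, $K_k$ is weakly lower semicontinuous on nonzero positive measures on a fixed compact interval. (If the limit has finite support, some $\alpha_n$ tends to $0$.)

Let $f$ be admissible and bounded at $\infty$. Write $f=c\,w^{-\kappa}\exp(c_1/w+c_2/w^2+\cdots)$ with $\kappa\in\{0,1\}$. We claim that
\begin{equation}\label{one}
K_k(\mu[f])=K_k(\mu[1/f])+c_2-\kappa-2\log|c| .
\end{equation}
Work in the variable $w$, and let $m$ be the Cauchy transform of $\mu[f]$ normalized to mass one. If $\kappa=1$, then $f=cm$. The Jacobi matrix of $\mu[1/f]$ is obtained by deleting the first row and column, its mass is $\alpha_1^2/|c|$, and $c_2=\alpha_1^2+\beta_1^2/2$. If $\kappa=0$, then $f=c(1+sm)$. The only change in the Jacobi matrix is $\beta_1\mapsto\beta_1-s$, the two masses are $|cs|$ and $|s/c|$, and $c_2=s\beta_1-s^2/2$. In both cases \eqref{one} follows from \eqref{KS}.

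Assume for the moment that $\Delta_k\subset I_k$ for all $k$. By Lemma \ref{forward}, the function
\[
G_{N,k}=\log\Big(\pm\prod_{n=0}^{N-1}\frac{f_{n,k}}{f^*_{n,k}}\Big)
\]
is holomorphic in $\overline\C\setminus I_k$. The sign and the branch are chosen to make it real at $\infty$. The function $G_{N,0}$ is constant and $G_{N,p+1}=0$. Combine \eqref{step} and \eqref{one} with the rule $K_k(g\mu)=K_k(\mu)-\int\log|g|\,d\lambda_k$. For $\sigma^*$ the increments add up to zero over a period. Subtracting them, we obtain for $N\in p\Z_+$
\begin{equation}\label{sum}
K_k(\sigma_k^{(0)})=K_k(\sigma_k^{(N)})+\frac1{2\pi i}\oint G_{N,k}\Big(w-\frac2w\Big)dw+\int(G_{N,k-1}+G_{N,k+1})\,d\lambda_k ,
\end{equation}
where the contour surrounds $I_k$. In particular, $\sigma$ satisfies i)--iii) for all $k$ if and only if $\sigma^{(N)}$ does. This remains true if some $\Delta_k\not\subset I_k$, because then both fail i).

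\medskip
{\bf The quadratic estimate.} By Lemma \ref{star}, $|\sigma_k^*|=e^{v_k}\lambda_k$, with $v_k$ holomorphic near $D_k$ if $\delta$ is small. For real $x$ in the ball, put
\[
\K(x)=\sum_k\Big(K_k(e^{-v_k}\sigma_k(x))+\log\|e^{-v_k}\sigma_k(x)\|\Big).
\]
Then $\K\ge0=\K(0)$, and $\K(x)<\infty$ exactly when $\sigma(x)$ satisfies i)--iii). The mass of $e^{-v_k}\sigma_k(x)$ is $\pm\frac1{2\pi i}\oint_{\gamma_k}e^{-v_k}f_{0,k}(x)/f_{0,k-1}(x)\,dz$, which is tame. So \eqref{sum} with $N=p$ provides a tame function $h$, with $h(0)=0$, such that
\begin{equation}\label{h}
\K(x)=\K(Sx)+h(x)
\end{equation}
whenever $A(x)$ is the matrix of a Nikishin system.

\begin{lemma}\label{coer}
If $\varepsilon$ is small, there are $c,C>0$ such that for all real $x$ in the ball and all $m$,
\[
\K(x^{[m]})\le C\|x^{[m]}\|_2^2,\qquad \sum_{j<m}h(S^jx)\ge c\|x^{[m]}\|_2^2-C .
\]
\end{lemma}

{\bf Proof.} By tameness, the sum differs from $\sum_{j<m}h(S^jx^{[m]})=\K(x^{[m]})$ by a bounded amount. So let $x$ have finite support. Then $\K(x)=\sum_jh(S^jx)$. Its linear part vanishes because $\K\ge0$. By \eqref{taylor}, $\K(x)\le C\|x\|_2^2$ and
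\begin{equation}\label{quad}
|\K(x)-q(x)|\le C\varepsilon\|x\|_2^2,\qquad q(x)=\lim_{\tau\to0}\tau^{-2}\K(\tau x).
\end{equation}

Let $\mathcal B_k$ be the Banach algebra of functions $\alpha+\beta\sqrt{R_k}$, with $\alpha,\beta$ bounded and holomorphic inside $D_k$. By \eqref{widom}, the coordinates of $\omega^*_{0,k}$ lie in $\mathcal B_k$. By \eqref{fstar}, the minors $E^*_{n,k}$ are invertible there. As $x$ has finite support, $f_{0,k}(\tau x)=\alpha_\tau+\beta_\tau\sqrt{R_k}$ is therefore an analytic curve in $\mathcal B_k$ for small $\tau$. Its measure is $\pm\beta_\tau|R_k|^{1/2}dt/\pi$, and $\beta_0\ne0$ on $\Delta_k$ by \eqref{step} and Lemma \ref{star}.

After rescaling, $\sigma_k(\tau x)$ thus has the form required in Proposition \ref{bessel}, with $\int u_k\,d\lambda_k=0$. The definition of $\K$ gives $q(x)=\frac12\sum_k\int u_k^2\,d\lambda_k$. Proposition \ref{bessel} yields $\sum_{j\ge2}|x_j|^2\le Cq(x)$, with $C$ independent of $x$ and $\varepsilon$. For small $\varepsilon$, the lower bound now follows from \eqref{quad}. \hfill$\Box$

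\medskip
{\bf End of the proof.} Assume i)--iii). Then $\sigma_k$ has essential support $\Delta_k$ and $\sigma_k'\ne0$ a.e.\ on $\Delta_k$. Under these two hypotheses, the theorem of L\'opez Garc\'{\i}a and L\'opez Lagomasino \cite{LL} states that
\begin{equation}\label{ratio}
\frac{Q_{n+1}}{Q_n}-\frac{\vp_{n+1}(\zeta_0)}{\vp_n(\zeta_0)}\longrightarrow0
\end{equation}
locally uniformly off $I_1$. Divide \eqref{rec} by $Q_n$ and \eqref{model} by $\vp_n$. The functions $\vp_{n-j}/\vp_n$, $0\le j\le p$, are linearly independent and periodic in $n$. So \eqref{ratio} implies $a_{n,m}-a^*_{n,m}\to0$, and \eqref{tail} applies. We have $\K(x)<\infty$, and \eqref{h} gives $\sum_{j<m}h(S^jx)\le\K(x)$ for all $m$. By Lemma \ref{coer}, $x\in\ell^2$.

Conversely, let a real recurrence satisfy \eqref{HS}. For large $N\in p\Z$, its rows $n\ge N-1$ are coded by some $x\in\ell^2$ in the ball. By semicontinuity and Lemma \ref{coer},
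\[
\K(x)\le\liminf_m\K(x^{[m]})\le C\|x\|_2^2 .
\]
So $\sigma(x)$ satisfies i)--iii). In particular its measures have infinite support, and $A(x)$ is its matrix by Proposition \ref{local} ii). This is the last assertion of the theorem. If $A$ is the matrix of $\sigma$, then $\sigma^{(N)}$ satisfies i)--iii) by \eqref{tail}, and hence so does $\sigma$. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}

\begin{lemma}\label{poin}
If $a_{n,m}-a^*_{n,m}\to0$, then for $k=0,\dots,p$,
\[
\Psi_{n,k}/\vp_n(\zeta_k)=e^{G_{n,k}-G_{n,k+1}}\,(C_k+o(1))
\]
locally uniformly in $\Omega_k$, where $C_k$ is holomorphic and has no zeros.
\end{lemma}

{\bf Proof.} Let $\mathcal W_{m,k}\subset\C^{p+1}$ be the subspace represented by $\omega_{m,k}$. Since $\delta$ is arbitrary in \eqref{tail}, $\mathcal W_{m,k}\to\mathcal W^*_k$ and $G_{n+1,k}-G_{n,k}\to0$ locally uniformly off $I_k$. In $\Omega_k$ we have $\mathcal W_k^*=\C v\oplus\mathcal W^*_{k+1}$, where $v=(\vp_{i-p-1}(\zeta_k))_{i=0}^p$. Choose $v_m\in\mathcal W_{m,k}$ with $v_m\to v$.

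Write column $k$ of $Y_{pm}$ as $\alpha_m(v_m+w_m)$ with $w_m\in\mathcal W_{m,k+1}$. Its exterior product with $\omega_{m,k+1}$ is $\omega_{m,k}$. By \eqref{fstar},
\[
\alpha_m=\frac{E_{pm,k}}{E_{pm,k+1}}\,(\tilde C_k+o(1))=\Phi(\zeta_k)^me^{G_{pm,k}-G_{pm,k+1}}(C_k+o(1)),
\]
with $\tilde C_k,C_k$ zero free. The matrices $T_m=Y_{pm+p}Y_{pm}^{-1}$ map each $\mathcal W_{m,l}$ onto $\mathcal W_{m+1,l}$. They converge to a matrix $T^*$ with $T^*v=\Phi(\zeta_k)v$. Hence
\[
w_{m+1}=(\Phi(\zeta_k)+o(1))^{-1}T_mw_m+o(1).
\]
By Lemma \ref{dom}, the spectral radius of $T^*$ on $\mathcal W^*_{k+1}$ is less than $|\Phi(\zeta_k)|$. So $w_m\to0$, and the lemma follows. \hfill$\Box$

\medskip
{\bf Proof of i).} Put $\Gamma_k[L]=\sum_{l\ge k}\zeta_l'L(\zeta_l)$. By Lemma \ref{poin}, it suffices to show that
\begin{equation}\label{lin}
G_{n,k}+\Gamma_k[L_n]\quad\text{converges locally uniformly in }\C\setminus I_k .
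\end{equation}
We may let $n$ run through multiples of $p$. By \eqref{tail}, $G_{N+pm,k}-G_{N,k}=\sum_{j<m}g(S^jx)$, where $g=G_{p,k}$ is tame and $g(0)=0$. Its linear part is $\sum_i\ell_ix_i$ with $\|\ell_i\|=O(\theta^i)$. As $x\in\ell^2$, \eqref{taylor} shows that
\[
\sum_{j<m}g(S^jx)-\Big(\sum_i\ell_i\Big)\sum_{j<m}x_j
\]
converges. Now $\sum_i\ell_i$ is the differential of $g$ along constant sequences, that is, along periodic perturbations. For those, $\prod_{n<p}f_{n,k}(x)$ is the product of the Floquet multipliers close to $\Phi(\zeta_l)$, $l\ge k$.

It remains to differentiate one multiplier, which we do for nonreal $z$. Let $\vp_n(\zeta)(1+\tau\eta_n+\cdots)$, with $\zeta=\zeta_l$, be the perturbed Floquet solution. Then $\chi=\eta_{n+p}-\eta_n$ is the logarithmic derivative of the multiplier, and
\[
\sum_m\dot a_{n,m}\vp_m=\sum_ma^*_{n,m}\vp_m(\eta_n-\eta_m).
\]
Divide by $\vp_{n+1}$ and sum over a period. The right side becomes a linear functional of $(\eta_n)$. On a large circle $\frac1{2\pi i}\oint\vp_n/\vp_{m+1}\,d\zeta=\delta_{n,m}$, which gives $\sum_na^*_{n,m}/\vp_{n+1}=r/\vp_{m+1}$. So the functional vanishes on periodic sequences and is a multiple of $\chi$. Testing it on $\eta_n=\vp_n'/\vp_n$, with the help of the derivative of \eqref{model}, we find that it equals $-r'(\zeta)\chi$. Therefore
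\[
\chi=-\zeta_l'\sum_{n\bmod p}\ \sum_m\dot a_{n,m}\frac{\vp_m(\zeta_l)}{\vp_{n+1}(\zeta_l)},
\]
and \eqref{lin} follows. \hfill$\Box$

\medskip
{\bf Proof of ii).} Sufficiency follows from i). Assume strong asymptotics. Then \eqref{ratio} holds on some disk, so $a_{n,m}-a^*_{n,m}\to0$ as before. By Lemma \ref{poin} and Hurwitz's theorem, $\re(G_{n,k}-G_{n,k+1})$ converges in $\Omega_k$. By descending induction on $k$ and the maximum principle, $\re G_{n,k}$ converges locally uniformly in $\overline\C\setminus I_k$.

So the last two terms of \eqref{sum} are bounded in $N$. With $x$ as in \eqref{tail}, this means that $\sum_{j<m}h(S^jx)$ is bounded, since the logarithms of the masses telescope. Lemma \ref{coer} gives \eqref{HS}. Then $\re\big(\zeta_0'L_n(\zeta_0)\big)$ converges in $\Omega_0$ by i), and hence $(L_n)$ converges. \hfill$\Box$

\section{Proof of Theorem \ref{T3}}

Each of the two conditions implies \eqref{HS}, by Theorems \ref{T1} and \ref{T2}. So we assume \eqref{HS} and show that \eqref{Sz} is equivalent to the convergence of $(L_n)$.

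For nonreal $z$, let $\varpi_z$ and $\mathfrak g(z,\cdot)$ be the harmonic measure and the Green function of $\overline\C\setminus\Delta_k$. Put
\[
Z_k(\mu)=\int\log|\mu'|\,d\varpi_z+2\sum_j\mathfrak g(z,t_j).
\]
The zeros and poles of $f=f_{n,k}$ off $\Delta_k$ are simple and interlace. By \eqref{step} they are the outer mass points of $\sigma_k^{(n+1)}$ and $\sigma_k^{(n)}$, respectively. So every $\sigma^{(n)}$ satisfies the hypotheses of the theorem. By \cite{Sim}, a function which is meromorphic in $\overline\C\setminus\Delta_k$, real on the real axis, and has imaginary part of constant sign in the upper half plane obeys the Poisson--Jensen formula with no singular term. As $|\mu[1/f]'|=|\mu[f]'|/|f_+|^2$, this reads
\[
Z_k(\mu[f])=Z_k(\mu[1/f])+2\log|f(z)|+2\kappa_{n,k}\,\mathfrak g(z,\infty).
\]
Exactly as for \eqref{sum}, we obtain
\begin{equation}\label{sum0}
Z_k(\sigma_k^{(0)})=Z_k(\sigma_k^{(N)})+\Theta_{N,k},\qquad \Theta_{N,k}=2\re G_{N,k}(z)-\int(G_{N,k-1}+G_{N,k+1})\,d\varpi_z .
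\end{equation}
Thus \eqref{Sz} is also unaffected by deleting rows. We may assume that $\sigma=\sigma(x)$, with $x\in\ell^2$ and $\|x\|_\infty$ as small as we wish. Let $\mathcal N(x,\eta)$ be the number of mass points of $\sigma_k(x)$ at distance more than $\eta$ from $\Delta_k$.

\begin{lemma}\label{count}
If $y=S^mx$ or $y=x^{[m]}$, then $\mathcal N(y,\eta)\le\mathcal N(x,\eta/2)+C\log(1/\eta)$ for small $\eta$, uniformly in $m$.
\end{lemma}

{\bf Proof.} We count the points beyond the right end point $t_0$; the left one is treated in the same way. Let $y\in\ell^2$ be any real point of the ball. By \eqref{step}, for the appropriate sign, $f_{n+1,k}\pm f_{n+1,k-1}f_{n,k+1}/f_{n,k}$ is holomorphic inside $D_k$. Composing $p$ of these relations, we get
\[
f_{0,k}(y)(t)=T(y,t)\big(f_{0,k}(Sy)(t)\big),
\]
where $T(y,t)$ is a real M\"obius map with coefficients holomorphic inside $D_k$. By tameness and the maximum principle, they are close to those of $T(0,t)$, and they change by $O(\theta^j)$ if $y$ is changed from the $j$th term on.

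The map $T(0,t)$ fixes $f^*_{0,k}=\alpha+\beta\sqrt{R_k}$, where $\beta(t_0)\ne0$, and by continuation it fixes $\alpha-\beta\sqrt{R_k}$. So, near $(t_0,\alpha(t_0))$,
\[
T(0,t)(f)=f-c(t,f)\big((f-\alpha)^2-\beta^2R_k\big)
\]
with $c$ holomorphic. Its derivative at $f^*_{0,k}$ is $1-2c\beta\sqrt{R_k}$. By the chain rule and \eqref{fstar}, this derivative also equals $\pm\Phi(\zeta_k)/\Phi(\zeta_{k-1})$. Lemma \ref{dom} then forces $c(t_0,\alpha(t_0))\ne0$. Hence $T(0,t_0)$ is parabolic, and $\partial_tT(0,t_0)$ does not vanish at its fixed point.

In a coordinate $s$ in which $T(0,t_0)$ is $s\mapsto s+1$, the derivative $\partial_tT(0,t_0)$ is thus a polynomial of degree exactly two. Conjugation by M\"obius maps $s+(t-t_0)P(s)+\cdots$, with $\deg P\le2$, adds $P(s+1)-P(s)$ to it. So we can make it a multiple of $s^2+1$. Identify the projective line with $\R/\Z$ and lift the conjugated maps to $\R$. For a suitable orientation, some $t_1>t_0$, and small $\varepsilon$, the lifts satisfy
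\[
\partial_t\tilde T(y,t)\le-c_0<0\qquad\text{for } t_0\le t\le t_1 .
\]

Decrease $\varepsilon$ so that $\sigma_k(y)$ has no mass in $[t_1,\infty)$ and $f_{0,k}(y)(t_1)$ is close to $f^*_{0,k}(t_1)$. Let $\psi(y,t)$ be the continuous lift of the conjugated function $f_{0,k}(y)$ on $(t_0,t_1]$. Normalize the lifts so that $\psi(y,t_1)=O(1)$ and $\psi(y,t)=\tilde T(y,t)\psi(Sy,t)$. Put
\[
\rho_m(y,t)=\tilde T(y,t)\cdots\tilde T(S^{m-1}y,t)(0).
\]
The lifts are increasing and commute with integer translations, so
\[
\psi(y,t)=\rho_m(y,t)+\psi(S^my,t)+O(1),\qquad \rho_m(y,t)\ge\rho_m(y,t_1)=O(1).
\]
The function $f_{0,k}(y)$ winds monotonically. Hence the number $\nu(y,t)$ of its poles beyond $t$ is $|\psi(y,t)|+O(1)$. For fixed $t$ we have $\nu(S^my,t)=0$ when $m$ is large, so $\psi\ge-C$. Consequently
\[
\nu(y,t)=\rho_m(y,t)+\nu(S^my,t)+O(1).
\]
This settles the case of $S^mx$. It also gives $\rho_m(x,t)\le\nu(x,t)+C$ and $\nu(x^{[m]},t)=\rho_m(x^{[m]},t)+O(1)$.

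Finally, $\tilde T(S^jx^{[m]},t_0+\eta)\le\tilde T(S^jx,t_0+\eta/2)$ as soon as $C\theta^{m-j}\le c_0\eta/2$. The remaining $O(\log(1/\eta))$ factors each have bounded displacement. Therefore $\rho_m(x^{[m]},t_0+\eta)\le\rho_m(x,t_0+\eta/2)+C\log(1/\eta)$. \hfill$\Box$

\medskip
The hypothesis on the mass points says that $\int_0^1\mathcal N(x,\eta)\eta^{-1/2}d\eta<\infty$. By Lemma \ref{count}, the mass points near $\Delta_k$ contribute uniformly little to $Z_k(\sigma_k(S^mx))$ and to $Z_k(\sigma_k(x^{[m]}))$.

Away from a fixed neighborhood of $\Delta_k$, the measure $\sigma_k(S^mx)$ has no mass for large $m$. There the mass points of $\sigma_k(x^{[m]})$ converge to those of $\sigma_k(x)$ by Hurwitz's theorem. Indeed, for a fixed large $j$ they are the zeros, all simple, of $E_{0,k}/E_{pj,k}$, which is a fixed linear form in $\omega_k(S^jx^{[m]})$.

The integral in $Z_k$ is weakly upper semicontinuous \cite[\S5]{KS}. Hence
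\[
\limsup_mZ_k(\sigma_k(S^mx))\le Z_k(\sigma_k(0)),\qquad \limsup_mZ_k(\sigma_k(x^{[m]}))\le Z_k(\sigma_k(x)).
\]
Apply \eqref{sum0} with $N=pm$ to $x$ and to $x^{[m]}$. Since $x_j\to0$, tameness shows that the two values of $\Theta_{pm,k}$ differ by $o(1)$. The two inequalities then give, for nonreal $z\in X_k$,
\[
\lim_m\Theta_{pm,k}=Z_k(\sigma_k(x))-Z_k(\sigma_k(0))\in[-\infty,\infty).
\]
So \eqref{Sz} holds if and only if all these limits are finite.

By \eqref{lin}, $-\Theta_{pm,k}$ differs by a convergent sequence from the image of $L_{pm}$ under the linear map
\[
L\longmapsto 2\re\Gamma_k[L](z)-\int\big(\Gamma_{k-1}[L]+\Gamma_{k+1}[L]\big)\,d\varpi_z .
\]
Suppose that these $p$ harmonic functions vanish. Then $\zeta_k'L(\zeta_k)$ is bounded on the real axis near the end points of $\Delta_k$, where $\zeta_k'$ is unbounded. So $L$ vanishes at the $2p$ critical points of $r$. As $\deg\Phi^2L<2p$, we get $L=0$. Thus the map is injective on a finite dimensional space, and the limits are finite exactly when $(L_{pm})$ converges. Since $L_{n+1}-L_n\to0$, the theorem is proved. \hfill$\Box$

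\section{An Example}

Let $\alpha_1,\dots,\alpha_p>0$, and let $\sigma_k$ be the sum of $\exp(-|R_k(t)|^{-\alpha_k})\,dt$ and an arbitrary finite positive singular measure on $\Delta_k$. Put $\alpha=\max_k\alpha_k$. By \cite{ALR,AKLR}, $a_{n,m}-a^*_{n,m}\to0$ for every $\alpha$. Our theorems distinguish three regimes.
\begin{itemize}
\item If $\alpha<1/2$, then \eqref{HS} holds and $\sigma$ has strong asymptotics.
\item If $1/2\le\alpha<3/2$, then \eqref{HS} holds, but $(L_n)$ diverges and strong asymptotics fails. The corrected formula of Theorem \ref{T2} i) remains valid.
\item If $\alpha\ge3/2$, then \eqref{HS} fails.
\end{itemize}
Now let $\alpha<3/2$, and add to one of the $\sigma_k$ mass points at distances $cj^{-\beta}$, $j\geq1$, from $\Delta_k$, with $\beta>0$ and $c$ small. Whatever their summable positive weights, \eqref{HS} holds if and only if $\beta>2/3$. The thresholds are the same at every level $k$, although for $k\geq2$ the measure $\sigma_k$ enters \eqref{orto} only through functions analytic on $I_1$.

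\end{document}
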